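\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\T}{{\rm T}}

\begin{document}

\title{Multipartite entanglement from bounded squeezing:\\
A teleportation network that stays quantum at any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $N$ single-mode states of squeezing $r$, shared among $N$ parties by linear optics, let any two parties teleport coherent states with fidelity at least $(1+\tanh^2r)/2$, {\it whatever the value of $N$}. Each remaining party makes one homodyne measurement. In GHZ-type networks, by contrast, the advantage over the classical fidelity $1/2$ vanishes as $N$ grows. For infinitely many $N$ our fidelity is exactly the best that Gaussian protocols can reach with squeezing at most $r$. No protocol, Gaussian or not, can halve its infidelity with such sources.
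\end{abstract}

\maketitle

Quantum teleportation uses shared entanglement and a classical message to transfer an unknown state, of discrete \cite{Benn} or of continuous variables \cite{Vaid,BK}. For coherent states drawn uniformly from the complex plane, a mean fidelity $F>1/2$ certifies that entanglement was used \cite{Fuchs,Hamm}. Van Loock and Braunstein extended this test to $N$ parties \cite{vLB}. They distributed squeezed light in a GHZ-like state and showed that any two parties can exceed $1/2$ when the others measure their momenta and report the results. A single squeezed state is already enough. The three-party network has since been built \cite{Yone}.

The margin above $1/2$, however, shrinks with $N$. Local squeezing helps \cite{Bowen}, and Adesso and Illuminati found the optimum for these permutation-symmetric states \cite{AI}. For pure sources of squeezing $r$, or for one source of squeezing $2r$, it is $F=1/(1+\eta_{\rm GHZ})$ with
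\begin{equation}\label{AI}
\eta_{\rm GHZ}^{-2}=1+2(e^{4r}-1)/N\;.
\end{equation}
At fixed $r$ this fidelity tends to $1/2$. Since attainable squeezing is limited to about 15~dB \cite{Vahl}, so is the useful size of the network. Later work has optimized the assisting operations for a given state \cite{FM,CF,Lami}, and has shown that generic graph states serve any pair in the limit of infinite squeezing \cite{Zhang}. Centrone, Grosshans and Parigi found that homodyne measurements along parallel paths reinforce each other \cite{Centr}. Their diamond graph gives one fixed pair an entanglement that increases with $N$, at the cost of squeezing that increases too. We know of no earlier network with one mode per party in which every pair keeps a finite advantage at bounded squeezing.

Does such a network exist? We will see that it does, and that it needs only the $N$ equal squeezers of Ref.~\cite{vLB} with a different interferometer. Permutation symmetry is given up, and each assisting party (``helper'') picks its quadrature according to the pair being served. We first treat six parties and then any $N$. After that we prove two upper bounds, which show how little room is left for improvement.

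We set $\hbar=1/2$ and $\hat a=\hat x+i\hat p$, and write covariance matrices in units of the vacuum variance $1/4$. Each source emits a Gaussian state with momentum variance $V_-$ and position variance $V_+>V_-$. We will need the combinations
\begin{equation}
\mu=\frac12\Big(\frac1{V_-}+\frac1{V_+}\Big),\qquad
\kappa=\frac12\Big(\frac1{V_-}-\frac1{V_+}\Big).
\end{equation}
Pure sources have $V_\pm=e^{\pm2r}$, so that $\mu=\cosh2r$ and $\kappa=\sinh2r$. We label quadratures by vectors $y\in\mathbb C^N$,
\begin{equation}
\hat Q(y)=\sum_j(\re y_j\,\hat x_j+\im y_j\,\hat p_j)\;,
\end{equation}
and write $y\cdot y'=\re(y^\dagger y')$. The covariance of $\hat Q(y)$ and $\hat Q(y')$ is $y\cdot\gamma y'/4$, where $\gamma$ is real-linear. For the $N$ sources, $\gamma^{-1}y=\mu y-\kappa\bar y$. After an interferometer $\hat a\to U\hat a$ this becomes
\begin{equation}\label{ginv}
\gamma^{-1}y=\mu y-\kappa H\bar y\;,\qquad H=UU^\T\;.
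\end{equation}
Every symmetric unitary $H$ can be produced. Its real and imaginary parts commute, so $H=Oe^{i\Theta}O^\T$ with $O$ real orthogonal and $\Theta$ real diagonal. We take $U=Oe^{i\Theta/2}$, a network of phase shifters and beamsplitters \cite{Reck}.

In standard teleportation \cite{BK}, Alice (mode $k$) measures $\hat x_{\rm in}-\hat x_k$ and $\hat p_{\rm in}+\hat p_k$. Bob (mode $l$) displaces his mode by her results and by an amount computed from the helpers' results. His output is $\hat x_{\rm tel}=\hat x_{\rm in}+\hat\xi_x$, $\hat p_{\rm tel}=\hat p_{\rm in}+\hat\xi_p$, where the two noise terms commute and are independent of the input. Every coherent state therefore arrives with fidelity
\begin{equation}\label{Fchar}
F=\big\langle e^{-|\hat\xi|^2}\big\rangle
=\int\frac{d^2q}{4\pi}\,e^{-|q|^2/4}\big\langle e^{iq\cdot\hat\xi}\big\rangle\;.
\end{equation}
For centered Gaussian noise with covariance $\Sigma$, in ordinary units, $F=\det(1+2\Sigma)^{-1/2}$. This expression obeys
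\begin{equation}\label{Fdet}
\frac1{1+\tr\Sigma}\le\det(1+2\Sigma)^{-1/2}\le\frac1{1+2\sqrt{\det\Sigma}}\;.
\end{equation}

Consider first six parties and the real matrix \cite{Paley}
\begin{equation}
H=\frac1{\sqrt5}\left(\begin{array}{rrrrrr}
0&1&1&1&1&1\\ 1&0&1&-1&-1&1\\ 1&1&0&1&-1&-1\\
1&-1&1&0&1&-1\\ 1&-1&-1&1&0&1\\ 1&1&-1&-1&1&0
\end{array}\right).
\end{equation}
By Eq.~(\ref{ginv}), the inverse covariance is $\mu-\kappa H$ for the positions and $\mu+\kappa H$ for the momenta. Let party 1 send to party 2. Columns 1 and 2 agree in rows 3 and 6 and are opposite in rows 4 and 5. Accordingly, parties 3 and 6 measure momentum, and parties 4 and 5 measure position. With $\nu=\mu+\kappa/\sqrt5$, Bob chooses his displacement so that
\begin{align}
\hat\xi_x&=\hat x_2-\hat x_1+\frac{2\kappa}{\sqrt5\,\nu}(\hat x_4+\hat x_5)\;,\nonumber\\
\hat\xi_p&=\hat p_2+\hat p_1+\frac{2\kappa}{\sqrt5\,\nu}(\hat p_3+\hat p_6)\;.
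\end{align}
The coefficient vectors are $(\mu-\kappa H)(e_2-e_1)/\nu$ and $(\mu+\kappa H)(e_1+e_2)/\nu$, where $e_j$ are the unit vectors. Both variances thus equal $1/(2\nu)$, and $F=\nu/(1+\nu)$. The point is that no helper is needed in both lines. Every path $k\to j\to l$ can then be added with the right sign, as in the parallel enhancement of Ref.~\cite{Centr}. In a large network each path will have weight about $1/N$, but there will be $N-2$ of them for {\it every\/} pair.

We now extend this to any symmetric unitary $H$ whose off-diagonal entries have a common modulus $\varepsilon$. The diagonal entries then have a common modulus as well. Local phase shifts act as $H_{ij}\to e^{i(\theta_i+\theta_j)}H_{ij}$. Alice and Bob choose $\theta_k-\theta_l$ so that $H_{kk}=H_{ll}\equiv h$. The sum $\theta_k+\theta_l$ sets the phase of $b\equiv H_{kl}$ and is left free for now. Helper $j$ chooses $\theta_j$ so that $H_{jk}H_{jl}>0$. Since $|H_{jk}|=|H_{jl}|$, this means $H_{jk}=c_j$ and $H_{jl}=\bar c_j$ with $|c_j|=\varepsilon$.

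Take $y=e_k-e_l$ and $y'=i(e_k+e_l)$, and put $w=\gamma^{-1}y$, $w'=\gamma^{-1}y'$ and $\nu=\mu+\kappa b$. Equation~(\ref{ginv}) gives
\begin{align}\label{w}
w_k&=-w_l=\nu-\kappa h\;,& w_j&=-2i\kappa\,\im c_j\;,\nonumber\\
w'_k&=w'_l=i(\nu+\kappa h)\;,& w'_j&=2i\kappa\,\re c_j\;.
\end{align}
Both $w_j$ and $w_j'$ are imaginary. Hence one measurement of the phase-shifted $\hat p_j$ supplies helper $j$'s share of both $\hat Q(w)$ and $\hat Q(w')$. Alice's shares, $\hat Q(w_ke_k)$ and $\hat Q(w_k'e_k)$, have commutator $i\Delta/2$, where
\begin{equation}
\Delta=|\nu|^2-\kappa^2|h|^2
\end{equation}
is positive in all cases used below. For any $\zeta>0$, the operators $\zeta\hat Q(w_ke_k)/\sqrt\Delta$ and $\hat Q(w'_ke_k)/(\zeta\sqrt\Delta)$ are therefore canonical. A single-mode Gaussian unitary makes them Alice's position and momentum. Bob applies the same unitary to his mode, and teleportation yields
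\begin{equation}
\hat\xi_x=-\frac{\zeta\,\hat Q(w)}{\sqrt\Delta}\;,\qquad
\hat\xi_p=\frac{\hat Q(w')}{\zeta\sqrt\Delta}\;.
\end{equation}
Because $\gamma w=y$ and $\gamma w'=y'$, the second moments are
\begin{align}\label{var}
\langle\hat Q(w)^2\rangle&=w\cdot y/4=\re(\nu-\kappa h)/2\;,\nonumber\\
\langle\hat Q(w')^2\rangle&=w'\cdot y'/4=\re(\nu+\kappa h)/2\;,
\end{align}
and the covariance $w\cdot y'/4$ vanishes. Choosing $\zeta$ to balance the two variances, we obtain
\begin{equation}\label{eta}
F=\frac1{1+\eta}\;,\qquad
\eta=\frac{\sqrt{(\re\nu)^2-\kappa^2(\re h)^2}}{\Delta}\;.
\end{equation}
With $\zeta=1$ we still have $F\ge1/(1+\re\nu/\Delta)$, by Eq.~(\ref{Fdet}).

The GHZ state of Ref.~\cite{vLB} is the special case $H_{ij}=2/N-\delta_{ij}$, and for pure sources Eq.~(\ref{eta}) then reproduces Eq.~(\ref{AI}). Its weakness is now visible: almost all the weight of $H$ lies on the diagonal, where it creates only local squeezing.

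At the opposite extreme the diagonal vanishes, and $\sqrt{N-1}\,H$ is a complex symmetric conference matrix. Taking $b=\varepsilon=1/\sqrt{N-1}$, $h=0$ and $\zeta=1$, we find for every pair
\begin{equation}\label{conf}
\frac1\eta=\mu+\frac{\kappa}{\sqrt{N-1}}\;.
\end{equation}
Here Alice and Bob need no local squeezing. For $N=2$ and pure sources this is the usual $\eta=e^{-2r}$.

Such matrices exist whenever $N-1\ge4$ is a prime power \cite{Fickus}, and also when $N$ is a prime power congruent to 1 modulo 4 \cite{EtT}. We recall the first construction. The field with $N-1$ elements has a nontrivial multiplicative character $\chi$ with $\chi(-1)=1$. Put $\chi(0)=0$, form the symmetric matrix $\chi(a-a')$, and border it with a row and a column of ones that meet in a zero. The border row is orthogonal to the others because $\sum_a\chi(a)=0$. Two other rows have inner product $1+\sum_{a\ne0,1}\chi(a)=0$.

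For {\it arbitrary\/} $N$ we use the Fourier matrix $H_{jk}=e^{2\pi ijk/N}/\sqrt N$. Now $|h|=\varepsilon=1/\sqrt N$, and the choice $b=\varepsilon$ gives $\Delta=\mu^2+2\mu\kappa\varepsilon$. Already with $\zeta=1$, every pair reaches $F\ge1/(1+\eta)$ with
\begin{equation}\label{four}
\frac1\eta=\frac\Delta\nu=\mu+\frac{\kappa}{\sqrt N+\kappa/\mu}\;.
\end{equation}
The local squeezing this requires changes a variance by a factor $(\nu+\kappa\varepsilon)/(\nu-\kappa\varepsilon)\le1+2/\sqrt N$ only.

In both networks $1/\eta>\mu$. For pure sources we conclude that
\begin{equation}\label{main}
F>\frac{1+\tanh^2r}{2}\quad\text{for every pair and every }N\;.
\end{equation}
In particular, the state is entangled across every bipartition. The right-hand side is the fidelity of entanglement swapping with two two-mode squeezed states \cite{swap,Lami}. We reach it for all pairs without a relay station and without any joint measurement by the helpers.

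Table~\ref{tab} compares the networks. The new ones beat Eq.~(\ref{AI}) for {\it all\/} $N\ge5$ and $r>0$. To see this, write $\eta_{\rm GHZ}^{-2}=1+4\kappa(\mu+\kappa)/N$. For $N=5$, Eq.~(\ref{conf}) gives the larger value $1+\mu\kappa+5\kappa^2/4$. For $N\ge6$, Eq.~(\ref{four}) and $s=\kappa/\mu$ give
\begin{equation}
\eta^{-2}-\eta_{\rm GHZ}^{-2}\ge\mu\kappa
\Big[\Big(1-\frac4N\Big)s+\frac2{\sqrt N+s}-\frac4N\Big].
\end{equation}
The bracket is positive at $s=0$ and does not decrease with $s$.

\begin{table}[t]
\caption{\label{tab}Fidelity between any two of $N$ parties, from the closed formulas, for $N$ pure sources with 10~dB of squeezing ($e^{2r}=10$). The classical limit is $0.5$.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$N$&6&8&20&50&998&$\infty$\\ \hline
Ref.~\cite{vLB}&0.838&0.809&0.689&0.549&0.312&0.287\\
Ref.~\cite{AI}&0.854&0.835&0.768&0.690&0.523&0.500\\
Eq.~(\ref{conf})&0.879&0.874&0.861&0.852&0.839&0.835
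\end{tabular}
\end{ruledtabular}
\end{table}

Could another interferometer do better? Let any number of single-mode Gaussian sources, with $\mu_j\le\mu$, $\kappa_j\le\kappa$ and $\mu\ge1$, enter any interferometer. This includes every pure Gaussian state made with squeezing at most $r$. Each of the $N$ parties receives one output mode, and any spare modes go to the helpers. Then
\begin{equation}\label{MK}
\gamma^{-1}y=My-K\bar y\;,
\end{equation}
with $M=U\,{\rm diag}(\mu_j)U^\dagger$ and $K=U\,{\rm diag}(\kappa_j)U^\T$. In particular $0<M_{kk}\le\mu$ and $\|K\|\le\kappa$.

We allow Alice and Bob local Gaussian ancillas, Gaussian operations and measurements, and linear feedforward at unit gain. (For a Gaussian protocol, any other gain gives zero mean fidelity over the plane.) The helpers may make {\it any joint measurement}, Gaussian or not, and Bob adds a displacement $d$ that is an arbitrary function of its result. We call such protocols linear.

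Linear feedforward can be postponed to the end, so the noise has the form
\begin{equation}
\hat\xi=L_A\hat z_A+L_B\hat z_B+d\;.
\end{equation}
Here $\hat z_A$ and $\hat z_B$ list Alice's and Bob's quadratures, ancillas included. The two components of $\hat z_{\rm in}+L_A\hat z_A$ are measured together and must commute, while Bob's output is canonical. With $\Omega$ the symplectic form of the appropriate size, this means
\begin{equation}\label{LL}
L_A\Omega L_A^\T=-\Omega\;,\qquad L_B\Omega L_B^\T=\Omega\;.
\end{equation}

We first eliminate the helpers' measurement. Write $L=(L_A,L_B)$. In the Gaussian Wigner distribution, let $\Sigma$ be the covariance of $Lz$ conditioned on {\it all\/} the helpers' phase-space variables $z_R$. The operator $\tr_{AB}(\hat\rho\,e^{iq\cdot L\hat z})$ then has the Wigner function $W_R(z_R)\,e^{if\cdot z_R-q^\T\Sigma q/2}$, up to a constant phase and for some real vector $f$. It therefore equals
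\begin{equation}
e^{-q^\T\Sigma q/2}\;e^{if\cdot\hat z_R/2}\,\hat\rho_R\,e^{if\cdot\hat z_R/2}
\end{equation}
up to that phase, as a comparison of characteristic functions confirms. Its trace norm is $e^{-q^\T\Sigma q/2}$. The average $\langle e^{iq\cdot\hat\xi}\rangle$ is the trace of this operator against $\int e^{iq\cdot d}\,\hat\Pi({\rm d}d)$, where $\hat\Pi$ describes the helpers' measurement. The latter operator has norm at most one. Hence $|\langle e^{iq\cdot\hat\xi}\rangle|\le e^{-q^\T\Sigma q/2}$, and Eqs.~(\ref{Fchar}) and (\ref{Fdet}) give
\begin{equation}\label{Fup}
F\le1/(1+2\sqrt{\det\Sigma})\;.
\end{equation}

To bound $\Sigma$ we use partial transposition \cite{Simon}, as was done for two parties in Ref.~\cite{Mari}. The conditional covariance of modes $k$ and $l$ is $G^{-1}$, where $G$ is their real $4\times4$ block of $\gamma^{-1}$. Let $J=i(-\Omega\oplus\Omega)$, with the two signs for Alice and Bob, so that $J=J^\dagger=J^{-1}$. The eigenvalues $\Lambda$ of $JG$ are those of $G^{1/2}JG^{1/2}$ and hence real. For a normalized eigenvector $\psi$,
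\begin{equation}
\Lambda=\re\psi^\dagger JG\psi=\psi^\dagger JG_c\psi\;,\quad G_c=\tfrac12(G+JGJ)\;.
\end{equation}
The matrix $G_c$ is the part of $G$ that commutes with $(y_k,y_l)\mapsto(iy_k,-iy_l)$. By Eq.~(\ref{MK}) it maps $(y_k,y_l)$ to
\begin{equation}
(M_{kk}y_k-K_{kl}\bar y_l,\;M_{ll}y_l-K_{kl}\bar y_k)\;.
\end{equation}
Thus $|\Lambda|\le\|G_c\|\le\nu_{kl}\equiv\mu+|K_{kl}|$, which implies
\begin{equation}\label{PT}
G^{-1}+J/\nu_{kl}\ge0\;.
\end{equation}
Since $\nu_{kl}\ge1$, the local ancillas satisfy the corresponding inequality by the uncertainty relation. Multiplying by $L$ and $L^\T$ and using Eq.~(\ref{LL}), we get $4\Sigma+2i\Omega/\nu_{kl}\ge0$. So $2\sqrt{\det\Sigma}\ge1/\nu_{kl}$, and Eq.~(\ref{Fup}) becomes $F\le\nu_{kl}/(1+\nu_{kl})$.

Finally, $\sum_{l\ne k}|K_{kl}|^2\le\kappa^2$. Every sender therefore has a receiver for whom
\begin{equation}\label{opt}
F\le\frac{\nu_*}{1+\nu_*}\;,\qquad\nu_*=\mu+\frac\kappa{\sqrt{N-1}}\;.
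\end{equation}
By concavity, the same bound holds for the average over receivers. This is precisely Eq.~(\ref{conf}), so the conference network is {\it exactly optimal\/} among linear protocols. Conversely, if all pairs attain the bound, the parties' $N\times N$ block of $K/\kappa$ has zero diagonal, off-diagonal moduli $1/\sqrt{N-1}$ and norm at most one. It is then unitary, so a symmetric conference matrix of order $N$ exists. For all other $N$, the Fourier network misses $\nu_*$ by only $O(\kappa/N)$.

What if every restriction on the protocol is dropped? Non-Gaussian measurements are known to localize more entanglement than Gaussian ones \cite{FM,Lami}. We now show that they cannot gain much here. Let the sources be pure, and let Bob and all helpers act as one party. Alice's mode is unitarily equivalent to a thermal state, so the shared state has the Schmidt form
\begin{equation}
|\Psi\rangle=\sqrt{1-t^2}\sum_{n\ge0}t^n|n,n\rangle\;,\qquad t^2=\frac{\sigma-1}{\sigma+1}\;.
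\end{equation}
Here $\sigma^2$ is the determinant of her covariance matrix. We claim that {\it any\/} local operations and classical communication give a mean fidelity
\begin{equation}\label{cut}
F\le(1+t)/2\;.
\end{equation}
It suffices to treat $0<t<1$; the case $t=0$ is the classical bound \cite{Hamm}.

As in Ref.~\cite{Hamm}, we draw $\alpha$ with density $\lambda e^{-\lambda|\alpha|^2}/\pi$ and let $\lambda\to0$ at the end. The mean input state $\bar\rho$ is thermal. The protocol has product Kraus operators, which we refine until Alice's factor is a bra and the other factor maps into the output mode. Applied to $|\Psi\rangle$, they give operators $E_i$ from the input mode to the output mode. (Sums over $i$ may be integrals.) Let $s_{i0}\ge s_{i1}\ge\cdots$ be the singular values of $Y_i=E_i\bar\rho^{1/2}$.

We bound their tails by the argument behind Vidal's monotones \cite{Vidal}. Keep only the terms $n\ge m$ of $|\Psi\rangle$, and call the resulting operators $E_i^{(m)}$. Completeness gives $\sum_iE_i^{(m)\dagger}E_i^{(m)}=t^{2m}$. Each omitted term is a product vector, so $E_i-E_i^{(m)}$ has rank at most $m$. The best approximation of rank $m$ to $Y_i$ leaves the squared Hilbert-Schmidt error $\sum_{n\ge m}s_{in}^2$. Therefore
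\begin{equation}\label{tail}
\sum_i\sum_{n\ge m}s_{in}^2\le\sum_i\tr\big(E_i^{(m)}\bar\rho\,E_i^{(m)\dagger}\big)=t^{2m}\;.
\end{equation}

Next put $\beta=\sqrt{1+\lambda}\,\alpha$. Since $\bar\rho^{1/2}|\beta\rangle=\sqrt{\lambda/(1+\lambda)}\,e^{-\lambda|\alpha|^2/2}|\alpha\rangle$, the mean fidelity is
\begin{equation}
F_\lambda=(1+\lambda)\sum_i\int\frac{d^2\alpha}\pi\,|\langle\alpha|Y_i|\beta\rangle|^2\;.
\end{equation}
The integrand is at most $\langle\alpha|(Y_iY_i^\dagger)^{1/2}|\alpha\rangle\langle\beta|(Y_i^\dagger Y_i)^{1/2}|\beta\rangle$. Both operators here are positive with eigenvalues $s_{in}$, and they are trace class by Eq.~(\ref{tail}).

We now use a theorem of De Palma \cite{DeP}. Among one-mode states $\hat\rho$ of given spectrum, and for any convex $C^1$ function $\phi$ with $\phi(0)=0$, the integral $\int d^2\alpha\,\phi(\langle\alpha|\hat\rho|\alpha\rangle)$ is largest for the Fock-diagonal state with decreasing eigenvalues. For $\phi(x)=x^2$ the normalization is immaterial. Applying the Cauchy-Schwarz inequality and then this theorem to each factor, we find
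\begin{equation}
F_\lambda\le\sqrt{1+\lambda}\,\sum_i\sum_{m,n}\binom{m+n}{n}\frac{s_{im}s_{in}}{2^{m+n+1}}\;.
\end{equation}
We insert $2s_{im}s_{in}\le t^{m-n}s_{in}^2+t^{n-m}s_{im}^2$ and sum the binomial series. This gives
\begin{equation}
F_\lambda\le\sqrt{1+\lambda}\,\sum_{i,n}\omega_ns_{in}^2\;,\qquad
\omega_n=\frac1{t^n(2-t)^{n+1}}\;.
\end{equation}
The weights $\omega_n$ increase, because $t(2-t)<1$. Summation by parts and Eq.~(\ref{tail}) then bound the last sum by $\sum_n\omega_n(1-t^2)t^{2n}=(1+t)/2$. Letting $\lambda\to0$ proves Eq.~(\ref{cut}).

This bound has three consequences. First, if Alice receives $\bar n$ photons on average, then $\sigma\le1+2\bar n$ and $t^2\le\bar n/(1+\bar n)$. With squeezing at most $r$ we have $\bar n\le\sinh^2r$, so $1-F\ge(1-\tanh r)/2$ for any protocol. The infidelity in Eq.~(\ref{main}) exceeds this by at most the factor $1+\tanh r<2$.

Second, no protocol can rescue the earlier states. The $N$-squeezer GHZ state has $\sigma^2=1+4(N-1)\sinh^2(2r)/N^2$, so $F\le\frac12+\sinh(2r)/(2\sqrt N)$. If only $N_s$ sources are squeezed, some party has $\bar n\le(N_s/N)\sinh^2r$, whatever the interferometer. For that sender,
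\begin{equation}
F\le\tfrac12+\tfrac12\sqrt{N_s/N}\,\sinh r\;.
\end{equation}
One squeezed state suffices to exceed $1/2$ \cite{vLB}, but a margin independent of $N$ requires a number of squeezers proportional to $N$.

Third, for pure sources Eq.~(\ref{opt}) also holds when the helpers begin with a joint Gaussian measurement and Alice and Bob then do anything at all. We may refine that measurement until it leaves a pure state. Its covariance matrix is at least $G^{-1}$ and so obeys Eq.~(\ref{PT}). The state is locally equivalent to a two-mode squeezed vacuum, whose parameter $r'$ must then satisfy $e^{2r'}\le\nu_{kl}$. Equation~(\ref{cut}) with $t=\tanh r'$ gives $F\le\nu_{kl}/(1+\nu_{kl})$ again.

The network also tolerates imperfections. A transmission $\tau$ common to all modes commutes with the interferometer and gives $V_\pm=\tau e^{\pm2r}+1-\tau$. Then
\begin{equation}
\mu=\frac{1+\tau(\cosh2r-1)}{1+2\tau(1-\tau)(\cosh2r-1)}\;.
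\end{equation}
An advantage independent of $N$ therefore survives for every $\tau>1/2$. For $\tau\le1/2$, Eq.~(\ref{opt}) with $\mu=1$ rules it out for all linear protocols. With 10~dB sources and $10\%$ loss, $F>0.72$ for all $N$.

Suppose next that a set $D$ of helpers does not report, and that Bob simply omits their terms $w_D$ and $w_D'$. These vectors are orthogonal to $\gamma w=y$ and $\gamma w'=y'$, which are supported on $k$ and $l$. The two variances in Eq.~(\ref{var}) thus grow in total by
\begin{equation}
\tfrac14(w_D\cdot\gamma w_D+w'_D\cdot\gamma w'_D)\le V_+\kappa^2\varepsilon^2|D|\;.
\end{equation}
In the Fourier network, any phase of $b$ gives $\Delta\ge\mu^2(1-2/\sqrt N)$ and $\re\nu\le\mu(1+1/\sqrt N)$. For $N\ge5$ and $\zeta=1$, Eq.~(\ref{Fdet}) yields
\begin{equation}\label{drop}
\frac1F-1\le\frac{(1+1/\sqrt N)/\mu+V_+|D|/N}{1-2/\sqrt N}\;.
\end{equation}
A finite fraction of the helpers may be absent. By the same token, no single helper can veto the teleportation.

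This lets many pairs teleport {\it at once}. With $\theta_k+\theta_l=0$, helper $j$ needs the phase $\theta_j=-\pi j(k+l)/N$ modulo $\pi$. All pairs with the same $k+l$ modulo $N$ can therefore share one round of measurements, each treating the other active parties as absent. If such pairs make up a fraction $\varphi$ of the parties, each has $F\ge1/(1+1/\mu+\varphi V_+)$ in the limit of large $N$. At 10~dB, $5\%$ of an arbitrarily large network can be active simultaneously with $F>0.58$.

To summarize, bounded squeezing and linear optics support a teleportation network whose quantum advantage does not fade with the number of users. The resource held fixed is the squeezing per source; a GHZ network can keep up only if $e^{4r}$ grows in proportion to $N$. We have not determined the exact optimum for orders without a symmetric conference matrix. Nor have we settled how much of the remaining factor $1+\tanh r$ can be recovered when the helpers and the communicating pair both use non-Gaussian operations.

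\end{document}
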